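\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[$P^2$-matrices need not be stable]{$P^2$-matrices need not be stable: inertia via single test vectors and sign non-reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B48, 15A18 (primary), 15A15, 55Q50 (secondary)}

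\begin{document}

\begin{abstract}
A real square matrix $A$ is a $P^2$-matrix if all principal minors of $A$ and of $A^2$ are positive. Hershkowitz and Keller [\textit{Linear Algebra Appl.}\ 2003] asked whether every $P^2$-matrix is positive stable, which would extend a theorem of Carlson [\textit{J.\ Res.\ Nat.\ Bur.\ Standards} 1974]. We show that the answer is negative in every order $n\geq 303$. The example is built from a square root of a cyclic permutation matrix, and it is verified by hand, using one test vector for each principal submatrix of this square root.

We also determine how many eigenvalues of a $P^2$-matrix can lie in the left half-plane: the possible numbers are exactly the non-negative multiples of four. The divisibility comes from the sign non-reversal property and the coordinatewise median of $x$, $Ax$, $A^2x$. Finally, we deduce that the question has a positive answer in orders $n\leq 6$.
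\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A real square matrix is a \textit{$P$-matrix} if all of its principal minors are positive. It is \textit{positive stable} if all of its eigenvalues have positive real part. The $P$-matrices are basic objects in matrix theory (Fiedler and Pt\'ak \cite{FP62}), in the study of global univalence (Gale and Nikaido \cite{GN65}), and in linear complementarity (Cottle, Pang and Stone \cite{CPS09}). Their best known subclasses -- positive definite matrices, nonsingular $M$-matrices and totally positive matrices -- consist of positive stable matrices. For a general $n\times n$ $P$-matrix with $n\geq 2$, one only has Kellogg's bound $|\arg w|<\pi-\pi/n$ on the eigenvalues $w$ \cite{Ke72}. One would therefore like to know which further conditions on minors force stability.

In 1974, Carlson \cite{Ca74} proved that sign symmetric $P$-matrices are positive stable. His starting point is that the square of such a matrix is again a $P$-matrix, which keeps the eigenvalues off the imaginary axis. Hershkowitz and Keller called $A$ a \textit{$P^2$-matrix} if both $A$ and $A^2$ are $P$-matrices, and they asked \cite[Question 6.2]{HK03}:
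\begin{center}
\textit{Is every $P^2$-matrix positive stable?}
\end{center}
They proved this for $n\leq 3$, using only the positivity of the \textit{sums} of the principal minors of each size of $A$ and $A^2$ \cite[Proposition 3.1]{HK03}. For $n\geq 4$ these sums do not suffice \cite{HJ86,HK03}. Later work of Tang, Simsek, Ozdaglar and Acemoglu \cite{TSOA07} and of Kushel \cite{Ku14} treats stability under additional hypotheses, on the compound matrices and on nested principal submatrices respectively. As far as we know, the question itself has remained open in every order $n\geq 4$. In this article we answer it.

The following notation is used throughout.

\begin{defn}
Let $A\in\R^{n\times n}$.
\begin{enumerate}
\item $\nu(A)$ denotes the number of eigenvalues of $A$ with negative real part, counted with algebraic multiplicity.
\item Given a set $\alpha$ of indices, $A_\alpha$ is the principal submatrix of $A$ indexed by $\alpha$, and $x_\alpha$ is the corresponding subvector of a vector $x$.
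\item $A$ has the \textit{sign non-reversal property} if for each $0\neq x\in\R^n$ there is an index $j$ with $x_j(Ax)_j>0$.
\item $X^*$ is the conjugate transpose of $X$. The symbol $\|\cdot\|$ stands for the Euclidean norm and for the associated operator norm.
\end{enumerate}
\end{defn}

Our first result answers the question of Hershkowitz and Keller in the negative.

\begin{utheorem}\label{TA}
Let $k\geq 1$ and $n\geq 303k$ be integers. There exists an $n\times n$ $P^2$-matrix $A$ with integer entries such that $\nu(A)=4k$. In particular, $P^2$-matrices need not be positive stable.
\end{utheorem}

The number four is forced. For instance, no $P^2$-matrix of any order has exactly one conjugate pair of eigenvalues in the left half-plane:

\begin{utheorem}\label{TB}
A $P^2$-matrix $A$ has no eigenvalue on the imaginary axis, and $\nu(A)$ is divisible by four.
\end{utheorem}

Together with the identity matrix, these two theorems give a characterization.

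\begin{cor}
Given an integer $\nu\geq 0$, the following are equivalent.
\begin{enumerate}
\item Some $P^2$-matrix has exactly $\nu$ eigenvalues in the closed left half-plane.
\item $\nu$ is a multiple of four.
\end{enumerate}
\end{cor}

The paper is arranged as follows. Theorem \ref{TA} is proved in Section \ref{SA}, and Theorem \ref{TB} in Section \ref{SB}. In Section \ref{SC} we use Theorem \ref{TB} to obtain our last main result, Theorem \ref{TC}: every $P^2$-matrix of order at most six is positive stable. We also record there a consequence for a problem of Hershkowitz and Johnson \cite{HJ86}.

We close this section with a word on the method. Choudhury \cite{Ch21}, following work with Kannan and Khare \cite{CKK21}, showed that total positivity can be detected by sign non-reversal at a single vector for each contiguous square submatrix. That vector is the adjugate of the submatrix applied to a vector of alternating signs. Vectors of a similar form appear here for principal minors of a square root $B$ of the cyclic shift, with the adjugate applied to the most oscillatory eigenvector of $B$. The resulting test vectors satisfy a bound that depends neither on the submatrix nor on the order of $B$. On the other hand, the corresponding eigenvalue approaches the imaginary axis as the order grows. This leaves room to move it across the axis.

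\section{Theorem \ref{TA}: Single test vectors and an unstable \texorpdfstring{$P^2$}{P2}-matrix}\label{SA}

We first recall the classical characterization of $P$-matrices.

\begin{theorem}[Fiedler--Pt\'ak \cite{FP62}, Gale--Nikaido \cite{GN65}]\label{snr}
A real square matrix is a $P$-matrix if and only if it has the sign non-reversal property. In particular, every real eigenvalue of a $P$-matrix is positive.
\end{theorem}

We also use the evident fact that a block triangular matrix whose diagonal blocks are $P$-matrices is a $P$-matrix. Thus direct sums of $P^2$-matrices are $P^2$-matrices.

The construction has two ingredients: a square root of the cyclic shift, and a $3\times 3$ matrix which couples three copies of it.

\subsection{A square root of the cyclic shift}

Fix an odd integer $N=2m+1\geq 3$, and index the coordinates of $\C^N$ by $j\in\mathbb{Z}/N\mathbb{Z}$. Set
\[
\beta:=e^{i\pi/N},\qquad \omega:=\beta^2,\qquad s:=\sin\frac{\pi}{2N},\qquad c:=\cos\frac{\pi}{2N},\qquad \lambda:=\beta^m=s+ic.
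\]
The vectors $f_k:=N^{-1/2}(\omega^{jk})_j$, for $-m\leq k\leq m$, form an orthonormal basis of $\C^N$. They satisfy $\overline{f_k}=f_{-k}$, and the same formula gives $f_{m+1}=f_{-m}$. Let $S$ be the cyclic shift, $(Sx)_j=x_{j+1}$, so that $Sf_k=\omega^kf_k$. Define $B$ by
\[
Bf_k:=\beta^kf_k,\qquad -m\leq k\leq m.
\]
Then $B$ is unitary and $B^2=S$. It is real, because $B\overline{f_k}=\overline{Bf_k}$ for all these $k$. The eigenvalues $2\cos(\pi k/N)$ of $B+B^T$ are positive. Hence $x^TBx>0$ for real $x\neq0$, and $B$ is a $P$-matrix by Theorem \ref{snr}.

The eigenvalues of $B$ nearest to the imaginary axis are $\lambda$ and $\overline\lambda$. Their eigenvectors are $u$ and $\overline u$, where
\[
u:=f_m=N^{-1/2}\bigl((-1)^j\beta^{-j}\bigr)_j .
\]
Given a nonempty index set $\alpha$, define the \textit{test vector} $z^\alpha\in\C^N$ to be zero outside $\alpha$, and on $\alpha$ to be
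\begin{equation}\label{Etest}
(z^\alpha)_\alpha:=\frac{\adj(B_\alpha)\,u_\alpha}{\det B_\alpha}=(B_\alpha)^{-1}u_\alpha.
\end{equation}
Also set $z^\emptyset:=0$.

\begin{lemma}\label{Ltest}
For every index set $\alpha$, we have $|u^*z^\alpha|\leq 1$ and $|u^*\overline{z^\alpha}|\leq 1/2$. Consequently, the $2\times 2$ matrix
\[
W^\alpha:=[\,u\ \ \overline u\,]^*\,[\,z^\alpha\ \ \overline{z^\alpha}\,]
\]
satisfies $\|W^\alpha\|\leq 3/2$.
\end{lemma}

The proof uses a rank-one displacement equation, a standard tool for Cauchy-like matrices; see, e.g., \cite{GKO95}.

\begin{proof}
We may assume $r:=|\alpha|\geq 1$. Write $a:=u^*z^\alpha$ and $b:=u^*\overline{z^\alpha}$. Let $M:=\diag(\omega^j)_j$, so that $Mf_k=f_{k+1}$; in particular $Mu=\overline u$. The matrices $BM$ and $\beta MB$ agree on $f_k$ for $-m\leq k<m$. On the remaining basis vector $u$, the relation $\beta^{2m+1}=-1$ gives
\[
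BMu=\beta^{-m}\overline u=-\beta\lambda\overline u,\qquad \beta MBu=\beta\lambda\overline u.
\]
Therefore $BM=\beta MB-2\beta\lambda\,\overline u\,u^*$. Since $M$ is diagonal, the same identity holds for $B_\alpha$, $M_\alpha$ and $u_\alpha$. Multiplying it on the right by $(B_\alpha)^{-1}$ yields
\begin{equation}\label{Edisp}
B_\alpha M_\alpha (B_\alpha)^{-1}=\beta M_\alpha\bigl(I-2\lambda\,u_\alpha u_\alpha^*(B_\alpha)^{-1}\bigr).
\end{equation}

Taking determinants in \eqref{Edisp}, we get $1=\beta^r(1-2\lambda a)$. Hence $|a|=|1-\beta^{-r}|/2\leq 1$.

Next take traces in \eqref{Edisp}. Since $M_\alpha u_\alpha=\overline{u}_\alpha$ and $B_\alpha$ is real, we get $\tr M_\alpha=\beta\tr M_\alpha-2\beta\lambda b$. As $|\beta-1|=2s$, it follows that
\[
|b|=s\,\Bigl|\sum_{j\in\alpha}\omega^j\Bigr|.
\]
Choose $\zeta$ of modulus one with $|\sum_{j\in\alpha}\omega^j|=\sum_{j\in\alpha}\re(\zeta\omega^j)$. The last sum does not decrease when $\alpha$ is replaced by $\{j:\re(\zeta\omega^j)>0\}$. This set consists of cyclically consecutive indices, say $l$ of them. Since $N$ is odd, $\sin(\pi l/N)\leq\sin(\pi m/N)=c$. Thus
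\[
\Bigl|\sum_{j\in\alpha}\omega^j\Bigr|\leq\frac{\sin(\pi l/N)}{\sin(\pi/N)}\leq\frac{c}{2sc}=\frac1{2s},
\]
and so $|b|\leq 1/2$. Finally,
\[
W^\alpha=\begin{pmatrix}a&0\\0&\overline a\end{pmatrix}+\begin{pmatrix}0&b\\ \overline b&0\end{pmatrix},
\]
whence $\|W^\alpha\|\leq|a|+|b|\leq 3/2$.
\end{proof}

\subsection{Coupling three copies}

The second ingredient is a matrix which is nearly \textit{lower} triangular when $s$ is small, although its square is exactly \textit{upper} triangular.

\begin{lemma}\label{Lcouple}
Let $\Lambda:=\Lambda_0+E$, where
\begin{equation}\label{EE}
\Lambda_0:=\diag(\lambda,\overline\lambda,\lambda),\qquad
E=(e_{pq}):=\begin{pmatrix}0&2s&-2s\\-2\lambda&-4s&2s\\-2\lambda&-2\lambda&0\end{pmatrix}.
\end{equation}
Then $\Lambda^2-\Lambda_0^2$ is strictly upper triangular, and the eigenvalues of $\Lambda$ are $s+ic$, $-s+ic$ and $-s-ic$.
\end{lemma}

\begin{proof}
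Consider the triangular matrices
\[
L:=\begin{pmatrix}1&0&0\\-2&-1&0\\-2&-2&1\end{pmatrix},\qquad
T:=\begin{pmatrix}1&2&-2\\0&-1&2\\0&0&1\end{pmatrix}.
\]
Direct multiplication shows that
\[
L^2=T^2=I,\qquad LT=TL=\begin{pmatrix}1&2&-2\\-2&-3&2\\-2&-2&1\end{pmatrix},\qquad \Lambda=sLT+icL.
\]
Hence $\Lambda^2=(s^2-c^2)I+2isc\,T$. This matrix is upper triangular, with diagonal entries $\lambda^2,\overline\lambda{}^2,\lambda^2$.

The commuting involutions $L$ and $T$ are simultaneously diagonalizable, and each has $-1$ as a simple eigenvalue. Since $L\neq T$, their joint eigenvalues are $(1,1)$, $(1,-1)$ and $(-1,1)$. Substituting these into $sLT+icL$ gives the spectrum of $\Lambda$.
\end{proof}

Let $v_1:=u$, $v_2:=\overline u$ and $v_3:=u$. Let $V\in\C^{3N\times 3}$ be the block diagonal matrix whose diagonal blocks are the columns $v_1,v_2,v_3$. Define the real $3N\times 3N$ matrices
\begin{equation}\label{EC}
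\mathbf B:=B\oplus B\oplus B,\qquad C:=\mathbf B+VEV^*+\overline{VEV^*}.
\end{equation}

\begin{prop}\label{PC}
Suppose $N\geq 101$ is odd. Then:
\begin{enumerate}
\item $C$ has no eigenvalue on the imaginary axis, and $\nu(C)=4$.
\item $C^2+\varepsilon I$ is a $P$-matrix for every $\varepsilon>0$.
\item $C$ is a $P$-matrix.
\end{enumerate}
\end{prop}

\begin{proof}
The six columns of $V$ and $\overline V$ are orthonormal, and $\mathbf BV=V\Lambda_0$. Let $\mathcal H\subset\C^{3N}$ be the orthogonal complement of their span. It is invariant under the unitary matrix $\mathbf B$. By \eqref{EC},
\begin{equation}\label{Esplit}
CV=V\Lambda,\qquad C\overline V=\overline V\,\overline\Lambda,\qquad C|_{\mathcal H}=\mathbf B|_{\mathcal H}.
\end{equation}

\noindent\textbf{(1).} All eigenvalues of $\mathbf B$ have positive real part. By \eqref{Esplit} and Lemma \ref{Lcouple}, so do all eigenvalues of $C$, except for $-s\pm ic$. Each of these two has multiplicity two.

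\smallskip
\noindent\textbf{(2).} We have
\[
C^2=(S\oplus S\oplus S)+V(\Lambda^2-\Lambda_0^2)V^*+\overline{V(\Lambda^2-\Lambda_0^2)V^*},
\]
because both sides agree on the three subspaces in \eqref{Esplit}. By Lemma \ref{Lcouple}, $C^2+\varepsilon I$ is therefore block upper triangular, with all three diagonal blocks equal to $S+\varepsilon I$. Every proper principal submatrix of $S$ is nilpotent, so the principal minors of $S+\varepsilon I$ of size $r<N$ equal $\varepsilon^r$. Also $\det(S+\varepsilon I)=\varepsilon^N+1$, since $N$ is odd. Thus $S+\varepsilon I$ is a $P$-matrix, and hence so is $C^2+\varepsilon I$.

\smallskip
\noindent\textbf{(3).} For $t\in[0,1]$ put $C(t):=(1-t)\mathbf B+tC$. Since $C(0)$ is a $P$-matrix, it is enough by continuity to show that no principal submatrix of any $C(t)$ is singular.

Suppose that one is singular, and let $\alpha_1,\alpha_2,\alpha_3$ be its index sets in the three blocks (some may be empty). Extend a nonzero kernel vector by zeros to $x=(x^1,x^2,x^3)\in\R^{3N}$. Then $x^p$ vanishes outside $\alpha_p$, and the $p$th block of $C(t)x$ vanishes on $\alpha_p$. Set
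\[
\xi_q:=v_q^*x^q,\qquad \eta_p:=t\sum_{q=1}^3e_{pq}\xi_q .
\]
The $p$th block of $C(t)x$ is $Bx^p+\eta_pv_p+\overline{\eta_pv_p}$. Solving for $x^p$ by means of \eqref{Etest}, we find that it is a combination of one test vector and its conjugate:
\begin{equation}\label{Ex}
x^p=-\eta_pz^{\alpha_p}-\overline{\eta_p}\,\overline{z^{\alpha_p}}\quad(p=1,3),\qquad
x^2=-\overline{\eta_2}\,z^{\alpha_2}-\eta_2\,\overline{z^{\alpha_2}}.
\end{equation}
As $x\neq 0$, the $\xi_q$ are not all zero. Now apply $[\,u\ \ \overline u\,]^*$ to \eqref{Ex}. The left side becomes a vector of norm $\sqrt2\,|\xi_p|$. The right side becomes $W^{\alpha_p}$ applied to a vector of norm $\sqrt2\,|\eta_p|$. By Lemma \ref{Ltest},
\begin{equation}\label{Edom}
|\xi_p|\leq\frac32|\eta_p|\leq\sum_{q=1}^3K_{pq}|\xi_q|,\qquad
K:=\frac32\bigl(|e_{pq}|\bigr)=3\begin{pmatrix}0&s&s\\1&2s&s\\1&1&0\end{pmatrix}.
\end{equation}

We finish with the usual weighted diagonal dominance argument. Since $N\geq101$, we have $s<\pi/202<1/64$. For $d:=(5,21,80)^T$ this gives, coordinatewise,
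\[
Kd=(303s,\ 15+366s,\ 78)^T<d.
\]
Choose $p$ for which $\rho:=|\xi_p|/d_p$ is maximal, so that $\rho>0$. Then \eqref{Edom} gives $\rho d_p\leq\rho(Kd)_p<\rho d_p$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Take $N=101$. For small $\varepsilon>0$, the binomial series
\[
C_\varepsilon:=C\sum_{l=0}^\infty\binom{1/2}{l}\varepsilon^lC^{-2l}
\]
converges to a real $303\times303$ matrix with $C_\varepsilon^2=C^2+\varepsilon I$. This square is a $P$-matrix by Proposition \ref{PC}(2). Moreover, $C_\varepsilon\to C$ as $\varepsilon\to0$. By parts (1) and (3) of that proposition, $C_\varepsilon$ is a $P$-matrix with $\nu(C_\varepsilon)=4$ for all sufficiently small $\varepsilon>0$. Fix such an $\varepsilon$.

The direct sum of $k$ copies of $C_\varepsilon$ and of $I_{n-303k}$ is an $n\times n$ $P^2$-matrix. It has $4k$ eigenvalues in the open left half-plane, and the others lie in the open right half-plane. All these conditions are open, so they also hold for a nearby rational matrix. Multiplying by a positive common denominator preserves them.
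\end{proof}

\section{Theorem \ref{TB}: Sign non-reversal and divisibility by four}\label{SB}

We attach to a $P^2$-matrix $A$ the triangular loop with vertices $I,A,A^2$, and compute its homotopy class in two ways. This requires one classical result from topology. Let $\Sp^{n-1}\subset\R^n$ be the unit sphere, and let $\mathbb D$ be the closed unit disc, with boundary $\Sp^1$. Recall that the \textit{Hopf construction} of a map $f:X\times Y\to Z$ is the map $(x,y,t)\mapsto(f(x,y),t)$ from the join $X*Y$ to the suspension of $Z$.

\begin{theorem}[Whitehead \cite{Wh42}]\label{TJ}
Let $n\geq3$. The group $\pi_1(SO(n))\cong\mathbb Z/2\mathbb Z$ is generated by one full rotation in any coordinate plane. The homomorphism
\[
J:\pi_1(SO(n))\to\pi_{n+1}(\Sp^n),
\]
which sends a loop $\gamma$ to the Hopf construction of the map $\Sp^1\times\Sp^{n-1}\to\Sp^{n-1}$, $(z,x)\mapsto\gamma(z)x$, is an isomorphism.
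\end{theorem}

It follows that a loop of matrices is contractible as soon as it can be filled in by nonvanishing maps, linear or not.

\begin{lemma}\label{Lfill}
Let $n\geq 3$, and let $\gamma:\Sp^1\to GL_n(\R)$ be a loop based at $I$. Suppose there is a continuous map $F:\mathbb D\times\Sp^{n-1}\to\R^n\setminus\{0\}$ with $F(z,x)=\gamma(z)x$ for $z\in\Sp^1$. Then $\gamma$ is null-homotopic in $GL_n(\R)$.
\end{lemma}

\begin{proof}
Polar decomposition deforms $\gamma$ within $GL_n(\R)$ to a loop in $SO(n)$. Attach this homotopy to $F$ along a collar of the disc, and then divide $F$ by its norm. We may thus assume that $\gamma$ lies in $SO(n)$ and that $F$ takes values in $\Sp^{n-1}$. The Hopf construction of $F$ extends the map representing $J[\gamma]$ from $\Sp^1*\Sp^{n-1}$ to the contractible space $\mathbb D*\Sp^{n-1}$. Hence $J[\gamma]=0$, and $[\gamma]=0$ by Theorem \ref{TJ}.
\end{proof}

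\begin{proof}[Proof of Theorem \ref{TB}]
By Theorem \ref{snr}, neither $A$ nor $A^2$ has an eigenvalue in $(-\infty,0]$. So the spectrum of $A$ avoids
\[
Z:=(-\infty,0]\cup i\R.
\]
This proves the first assertion. It also shows that $\nu(A)=2r$, where $r$ is the number of conjugate pairs of non-real eigenvalues in the left half-plane. We must prove that $r$ is even. Replacing $A$ by $A\oplus I_2$, we may assume $n\geq3$.

Given a real $n\times n$ matrix $X$ whose spectrum avoids $Z$, let $\gamma_X$ be the loop that runs along straight segments from $I$ to $X$, then to $X^2$, and back to $I$. We parametrize the three segments by three fixed arcs of $\Sp^1$. If $w\notin Z$, then none of the segments $[1,w]$, $[w,w^2]$, $[w^2,1]$ in $\C$ contains $0$. Hence $\gamma_X$ is a loop in $GL_n(\R)$.

\smallskip
\noindent\textbf{Step 1: $\gamma_A$ is null-homotopic.}
Fix $x\in\Sp^{n-1}$. For $0\leq p<q\leq2$, consider the box
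\[
R_{pq}(x):=\{y\in\R^n:\ y_j\text{ lies weakly between }(A^px)_j\text{ and }(A^qx)_j\text{ for all }j\}.
\]
The $P$-matrix $A^{q-p}$ has the sign non-reversal property. Testing it at the vector $A^px\neq0$, we obtain an index $j$ with $(A^px)_j(A^qx)_j>0$. Therefore
\begin{equation}\label{Ebox}
0\notin R_{pq}(x).
\end{equation}

Let $\mu(x)\in\R^n$ be the vector whose $j$th coordinate is the median of $x_j$, $(Ax)_j$ and $(A^2x)_j$. It depends continuously on $x$. The median of three real numbers lies weakly between any two of them, so $\mu(x)$ belongs to all three boxes. Define a continuous map on $\mathbb D\times\Sp^{n-1}$ by
\[
F(\rho z,x):=\rho\,\gamma_A(z)x+(1-\rho)\mu(x),\qquad z\in\Sp^1,\quad 0\leq\rho\leq1.
\]
If $\gamma_A(z)$ is on the segment joining $A^p$ and $A^q$, then both $\gamma_A(z)x$ and $\mu(x)$ lie in the convex set $R_{pq}(x)$. By \eqref{Ebox}, $F$ never vanishes. Now apply Lemma \ref{Lfill}.

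\smallskip
\noindent\textbf{Step 2: $\gamma_A$ is null-homotopic only if $r$ is even.}
Let $X$ be the real Jordan form of $A$. Conjugation by a fixed invertible matrix is a homeomorphism of $GL_n(\R)$, so $\gamma_A$ is null-homotopic if and only if $\gamma_X$ is. Shrinking the nilpotent part of $X$ to zero does not change the spectrum, and so deforms $\gamma_X$ within $GL_n(\R)$. We may therefore assume that $X$ is a direct sum of positive $1\times1$ blocks, and of $2\times2$ blocks representing multiplication on $\C=\R^2$ by eigenvalues $w$ with $\theta:=\arg w\in(0,\pi)\setminus\{\pi/2\}$.

A positive $1\times1$ block gives a loop in $(0,\infty)$, which is contractible. A $2\times2$ block gives the triangle $1\to w\to w^2\to1$ in $\C\setminus\{0\}$. Along its three sides, the argument changes by
\[
\theta,\ \theta,\ -2\theta\quad\text{if }\theta<\pi/2,\qquad\qquad
\theta,\ \theta,\ 2\pi-2\theta\quad\text{if }\theta>\pi/2.
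\]
The winding number is thus $0$ when $\re w>0$, and $1$ when $\re w<0$. Hence $\gamma_X$ is homotopic to the pointwise product of $r$ full rotations in coordinate planes. Its class in $\pi_1(GL_n(\R),I)\cong\pi_1(SO(n))\cong\mathbb Z/2\mathbb Z$ is $r$ modulo $2$.

\smallskip
The two steps together show that $r$ is even.
\end{proof}

\begin{rem}
Since $P^2$-matrices have no purely imaginary eigenvalues, $\nu$ is locally constant on the open set of $n\times n$ $P^2$-matrices. By Theorem \ref{TA}, this set has at least $1+\lfloor n/303\rfloor$ connected components. In particular, an unstable $P^2$-matrix cannot be reached from a stable one by a path of $P^2$-matrices.
\end{rem}

\section{Theorem \ref{TC}: There is no counterexample of order at most six}\label{SC}

By Theorem \ref{TB}, an unstable $P^2$-matrix has at least four eigenvalues in the left half-plane. In small orders, this can be excluded by the argument count that underlies the Routh--Hurwitz criterion.

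\begin{utheorem}\label{TC}
Every $P^2$-matrix of order $n\leq6$ is positive stable.
\end{utheorem}

\begin{proof}
Let $A$ be such a matrix. Adding an identity block, we may assume $n=6$. By Theorem \ref{TB}, it suffices to rule out $\nu(A)=4$.

Let $\sigma_k>0$ be the sum of the $k\times k$ principal minors of $A$. For real $y$,
\[
\det(I+iyA)=h(y^2)+iy\,g(y^2),
\]
where
\[
h(t):=1-\sigma_2t+\sigma_4t^2-\sigma_6t^3,\qquad g(t):=\sigma_1-\sigma_3t+\sigma_5t^2.
\]
Since $A^2$ is a $P$-matrix with determinant $\sigma_6^2$, we have
\begin{equation}\label{Emod}
h(t)^2+t\,g(t)^2=\det(I+tA^2)>1+\sigma_6^2t^6,\qquad t>0.
\end{equation}
So $\det(I+iyA)$ has a continuous argument $\varphi(y)$ on $[0,\infty)$ with $\varphi(0)=0$. Write this determinant as the product of the factors $1+iyw$ over the eigenvalues $w$ of $A$. As $y\to\infty$, a positive eigenvalue contributes $\pi/2$ to $\varphi$. A conjugate pair contributes $\pi$ or $-\pi$, according as it lies in the right or the left half-plane. Hence $\varphi(y)\to(3-\nu(A))\pi$.

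Suppose $\nu(A)=4$, so that $\varphi(y)\to-\pi$. The imaginary part $y\,g(y^2)$ is positive both for small $y>0$ and for large $y$. Thus $\varphi(y)>0$ for small $y>0$, and $\varphi(y)<-\pi$ for large $y$. There are therefore $0<y_1<y_2$ with $\varphi(y_1)=0$ and $\varphi(y_2)=-\pi$. For $t_j:=y_j^2$, this means that
\[
g(t_1)=g(t_2)=0,\qquad h(t_1)>0>h(t_2).
\]
By \eqref{Emod}, $h(t_1)>1$ and $h(t_2)<-\sigma_6t_2^3$. The first inequality implies $\sigma_4t_1>\sigma_2$, and the second implies $\sigma_4t_2<\sigma_2$. This contradicts $t_1<t_2$.
\end{proof}

We end with the question of Hershkowitz and Johnson \cite{HJ86}: if every positive integer power of $A$ is a $P$-matrix, must the eigenvalues of $A$ be positive? An affirmative answer was proposed in \cite{MST24}, based on the assertion that fractional powers of $P$-matrices are $P$-matrices. Xie \cite{Xie26} has since disproved that assertion in every order $n\geq4$. Theorem \ref{TC} settles the question up to order six, using only the exponents that are powers of two.

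\begin{cor}
Let $A\in\R^{n\times n}$ with $n\leq6$, and let $k\geq1$. If $A^{2^j}$ is a $P$-matrix for $0\leq j\leq k$, then every eigenvalue $w$ of $A$ satisfies $|\arg w|<\pi/2^k$. If this hypothesis holds for all $k$, then all eigenvalues of $A$ are positive.
\end{cor}

\begin{proof}
By Theorem \ref{TC}, $\re w^{2^j}>0$ for $0\leq j<k$. If $2^j|\arg w|<\pi$, this forces $2^j|\arg w|<\pi/2$. Since $|\arg w|<\pi$, the first claim follows by induction on $j$. The second follows on letting $k\to\infty$.
\end{proof}

\begin{rem}
By Theorems \ref{TA} and \ref{TC}, the least order of an unstable $P^2$-matrix lies between $7$ and $303$. We have not determined it, and the constants in Section \ref{SA} are not optimized. Our results also leave the question of Hershkowitz and Johnson undecided for $n\geq7$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ca74}
D.~Carlson.
\newblock A class of positive stable matrices.
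\newblock {\em J.\ Res.\ Nat.\ Bur.\ Standards Sect.\ B}, 78B:1--2, 1974.

\bibitem{Ch21}
P.N.~Choudhury.
\newblock Characterizing total positivity: single vector tests via Linear Complementarity, sign non-reversal, and variation diminution.
\newblock {\em Bull.\ London Math.\ Soc.}, 54, 2022. Preprint version: arXiv, March 2021.

\bibitem{CKK21}
P.N.~Choudhury, M.R.~Kannan, and A.~Khare.
\newblock Sign non-reversal property for totally non-negative and totally positive matrices, and testing total positivity of their interval hull.
\newblock {\em Bull.\ London Math.\ Soc.}, 53(4):981--990, 2021.

\bibitem{CPS09}
R.W.~Cottle, J.-S.~Pang, and R.E.~Stone.
\newblock {\em The linear complementarity problem}.
\newblock Classics in Applied Mathematics, SIAM, Philadelphia, 2009.

\bibitem{FP62}
M.~Fiedler and V.~Pt\'ak.
\newblock On matrices with non-positive off-diagonal elements and positive principal minors.
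\newblock {\em Czechoslovak Math.\ J.}, 12:382--400, 1962.

\bibitem{GN65}
D.~Gale and H.~Nikaido.
\newblock The Jacobian matrix and global univalence of mappings.
\newblock {\em Math.\ Ann.}, 159:81--93, 1965.

\bibitem{GKO95}
I.~Gohberg, T.~Kailath, and V.~Olshevsky.
\newblock Fast Gaussian elimination with partial pivoting for matrices with displacement structure.
\newblock {\em Math.\ Comp.}, 64:1557--1576, 1995.

\bibitem{HJ86}
D.~Hershkowitz and C.R.~Johnson.
\newblock Spectra of matrices with $P$-matrix powers.
\newblock {\em Linear Algebra Appl.}, 80:159--171, 1986.

\bibitem{HK03}
D.~Hershkowitz and N.~Keller.
\newblock Positivity of principal minors, sign symmetry and stability.
\newblock {\em Linear Algebra Appl.}, 364:105--124, 2003.

\bibitem{Ke72}
R.B.~Kellogg.
\newblock On complex eigenvalues of $M$ and $P$ matrices.
\newblock {\em Numer.\ Math.}, 19:170--175, 1972.

\bibitem{Ku14}
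O.Y.~Kushel.
\newblock On the positive stability of $P^2$-matrices.
\newblock arXiv:1403.5099, 2014.

\bibitem{MST24}
S.~Mondal, K.C.~Sivakumar, and M.J.~Tsatsomeros.
\newblock $P$-matrix powers.
\newblock {\em Linear Algebra Appl.}, 699:355--366, 2024.

\bibitem{TSOA07}
A.K.~Tang, A.~Simsek, A.~Ozdaglar, and D.~Acemoglu.
\newblock On the stability of $P$-matrices.
\newblock {\em Linear Algebra Appl.}, 426:22--32, 2007.

\bibitem{Wh42}
G.W.~Whitehead.
\newblock On the homotopy groups of spheres and rotation groups.
\newblock {\em Ann.\ of Math.\ (2)}, 43:634--640, 1942.

\bibitem{Xie26}
W.~Xie.
\newblock Complete Bernstein functions and real powers of $P$-matrices.
\newblock Preprint, arXiv:2611.00096, 2026.

\end{thebibliography}
\end{document}
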